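\documentclass[reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hc}{\hat{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{On pointwise regularity and multifractal spectrum of fair entropy of the tent family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Gao computed the pointwise H\"older exponent of the fair entropy of the tent map, as a function of the slope, under a slow recurrence condition on the critical orbit. We remove that condition and determine the exponent at every parameter. Their formula holds exactly off an explicit countable set, and on that set we find the correct one-sided exponents. We also determine the multifractal spectrum of the fair entropy on every parameter interval, and we show that its derivative is finite and nonzero only at the two end points of $[\sqrt2,2]$.
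\end{abstract}

\maketitle

\section{Introduction}

For $a\in[\sqrt2,2]$, let $f_a(x)=1-a|x|$ be the tent map acting on $I_a=[1-a,1]$. Write $c=0$, $c_n=c_n(a)=f_a^n(c)$ and $\hc=\hc(a)=a-1$, so that $f_a^{-1}(c_3)=\{c_2,\hc\}$. Put $\chi_a=1_{[c_2,\hc)}$ and $j_a=2^{\chi_a}$. For $x\ne c,\hc$, the point $f_a(x)$ has $j_a(x)$ preimages.

Misiurewicz and Rodrigues \cite{MR18} associated with $f_a$ an atomless invariant probability $\mu_a$, its {\bf fair measure}. We use the following known facts; see \cite[\S5]{MR18} and \cite[\S\S1--2]{GG}.
\begin{itemize}
\item $\mu_a$ is the only atomless probability such that $\mu_a(f_aE)=\int_Ej_a\dif\mu_a$ whenever $f_a$ is injective on the Borel set $E$.
\item Every invariant probability $\nu$ with $\nu(\{c,\hc\})=0$ satisfies
\begin{equation}\label{eq:var}
h_\nu(f_a)\le\int\log j_a\dif\nu,\quad\text{with equality iff }\nu=\mu_a.
\end{equation}
\item The normalized {\bf fair entropy} $\HH(a):=h_{\mu_a}(f_a)/(2\log2)=\mu_a([c_2,c])$ is an increasing homeomorphism from $[\sqrt2,2]$ onto $[\frac14,\frac12]$.
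\end{itemize}

Gao and Gao \cite{GG} found the best H\"older exponent of $\HH$ on each interval. They also studied the limits
\[
\beta(a):=\lim_{b\to a}\frac{\log|\HH(b)-\HH(a)|}{\log|b-a|},\qquad
\gamma(a):=\lim_{n\to\infty}\frac{\Gamma_n(a)}n,\quad\text{where }\Gamma_n(a):=\sum_{k=1}^n\chi_a(c_k(a)).
\]
We write $\underline\beta,\overline\beta,\underline\gamma,\overline\gamma$ for the lower and upper limits. By \cite[Theorem~1.2]{GG},
\begin{equation}\label{eq:GG}
\beta(a)=\frac{\log2}{\log a}\,\gamma(a)
\end{equation}
whenever either side exists, provided $a$ lies in a set of full Lebesgue measure defined by a slow recurrence condition. It follows that $\HH'=0$ almost everywhere. The model for this result is a formula of Dobbs and Mihalache \cite{DM19} for topological entropy of the quadratic family, which also assumes slow recurrence. Tiozzo \cite{Ti} treats the dependence of topological entropy on the external angle.

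Our first result covers every parameter. Let
\[
\PP:=\{a: c\text{ is periodic for }f_a\},\quad \EE:=\{a:\hc\text{ is periodic for }f_a\},\quad \NN:=[\sqrt2,2]\setminus(\PP\cup\EE).
\]
The sets $\PP$ and $\EE$ consist of algebraic numbers, so they are countable.

\begin{thm}\label{thm:point}
Let $a\in[\sqrt2,2]$.
\begin{enumerate}
\item If $a\notin\EE$, then as $b\to a$,
\[
\log_2|\HH(b)-\HH(a)|=-\Gamma_n(a)+o(n),\qquad n=\big\lfloor\log_a(1/|b-a|)\big\rfloor.
\]
In particular, $\underline\beta(a)=\frac{\log2}{\log a}\underline\gamma(a)$ and $\overline\beta(a)=\frac{\log2}{\log a}\overline\gamma(a)$.
\item If $a\in\EE$ and $\hc$ has period $p$, then $\gamma(a)$ exists and $|\HH(b)-\HH(a)|\asymp|b-a|^{\beta^\pm}$ as $b\to a^\pm$, where
\[
\beta^\pm=\frac{\log2}{\log a}\Big(\gamma(a)+\frac{\theta^\pm}p\Big),\qquad
(\theta^-,\theta^+)=\begin{cases}(1,0)&\text{if }(f_a^p)'(\hc)>0,\\(\frac12,\frac12)&\text{if }(f_a^p)'(\hc)<0.\end{cases}
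\]
\end{enumerate}
\end{thm}

So \eqref{eq:GG} holds off $\EE$ and fails at every point of $\EE$. For example, at the root $a\approx1.821$ of $a^4-a^3-a^2-2a+2$ we have $p=3$, $\gamma(a)=\frac23$, $\beta^-\approx1.16$ and $\beta^+\approx0.77$. There the left derivative of $\HH$ is $0$ and the right derivative is infinite.

Exponents do not decide differentiability when $\underline\beta(a)=1$. Our second result restricts what can happen in that case.

\begin{thm}\label{thm:deriv}
At no point of $(\sqrt2,2)$ does $\HH$ have a finite nonzero one-sided derivative. At the end points, $\HH'(\sqrt2)=\frac14$ and $\HH'(2)=\frac12$.
\end{thm}

The third result gives the size of the level sets of $\beta$. It involves the parameters $\sqrt2=\ba_2<\ba_3<\cdots\to2$ of \cite[Proposition~3.3]{GG}, defined by $c_2<\dots<c_r<c<c_{r+1}=\hc$ at $a=\ba_r$. They belong to $\EE$ and satisfy $\ba_r^r\ge2^{r-1}$. For $a\in(\ba_r,\ba_{r+1})$, every visit to $(\hc,1]$ is followed by $r-1$ visits to $[c_2,\hc)$, and there is an $r$-cycle with exactly $r-1$ points in $[c_2,\hc)$ \cite[Lemmas~3.4 and 4.6]{GG}. Moreover, the fixed point $q=q(a)=1/(1+a)$ lies in $(c,\hc)$. Hence for $a\in\NN\cap(\ba_r,\ba_{r+1})$, the integrals $\int\chi_a\dif\nu$ over invariant probabilities $\nu$ fill exactly $[\frac{r-1}r,1]$. For such $a$, set
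\[
R_a:=\Big(\frac{(r-1)\log2}{r\log a},\frac{\log2}{\log a}\Big),\qquad
D_a(\alpha):=\sup\Big\{\frac{h_\nu(f_a)}{\log a}:\int\log j_a\dif\nu=\alpha\log a\Big\}\quad(\alpha\in R_a).
\]
Note that $1\in R_a$ and that $D_a$ is concave on $R_a$. Put $D_a(\alpha):=0$ if $a\notin\NN$ or $\alpha\notin R_a$.

\begin{thm}\label{thm:spec}
Let $J\subset(\sqrt2,2)$ be an open interval.
\begin{enumerate}
\item For every $\alpha\in\mathbb R$,
\[
\dim_H\{a\in J:\beta(a)=\alpha\}=\sup_{a\in J}D_a(\alpha).
\]
The same holds with $\underline\beta$ or $\overline\beta$ in place of $\beta$.
\item The set of $a\in J$ where $\HH'(a)=0$ fails, and its subset where $\HH'(a)=+\infty$, both have Hausdorff dimension $\sup_{a\in J}D_a(1)$.
\item For almost every $a$ with respect to the Stieltjes measure $\mathrm d\HH$, the point $c$ is generic for $\mu_a$. Consequently $\gamma(a)=2\HH(a)$ and $\beta(a)=h_{\mu_a}(f_a)/\log a$.
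\end{enumerate}
\end{thm}

The function $D_a$ is the usual conditional variational expression for the Birkhoff spectrum of a single map; see \cite{JR}. Thus the spectrum of $\HH$ is the upper envelope of spectra in phase space. Assertion (2) is analogous to a result of \cite{JKPS} on conjugacies of expanding maps. Assertion (3) is the counterpart for $\mathrm d\HH$ of Bruin's theorem \cite{Br98} for Lebesgue measure.

\begin{cor}
The set $\{a:\beta(a)=\alpha\}$ has positive Hausdorff dimension iff $\frac{\log2}{2\log\ba_3}<\alpha<2$. Here $\ba_3^3=\ba_3^2+2$, and the lower bound is $0.656\ldots$.
\end{cor}

\begin{proof}
Convex combinations of the measure of maximal entropy with the two periodic measures above show that $D_a>0$ on $R_a$. The intervals $R_a$ with $a\in\NN\cap(\sqrt2,\ba_3)$ have the stated interval as their union. The remaining ones lie in $(\frac23,2)$.
\end{proof}

In \S\ref{se:compare} we prove our main tool, Proposition~\ref{prop:cont}, which identifies any increment of $\HH$, up to a factor $2$, with the fair measure of one interval. Theorems~\ref{thm:point}, \ref{thm:deriv} and \ref{thm:spec} are proved in \S\ref{se:point}, \S\ref{se:deriv} and \S\ref{se:spec} respectively.

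\section{Comparing fair measures at two parameters}\label{se:compare}

We collect elementary estimates in \S\ref{sse:facts}, prove the main comparison in \S\ref{sse:cont}, and apply it to critical orbits in \S\ref{sse:crit}.

\subsection{General facts}\label{sse:facts}
Direct calculation gives $|c_3|\le a-1$ and $c_3\le q\le\hc$. The last two inequalities are strict when $a>\sqrt2$. For an interval $U\subset I_a$, invariance and conformality give
\begin{equation}\label{eq:step}
\tfrac a2|U|\le|f_aU|\le a|U|,\qquad\mu_a(U)\le\mu_a(f_aU)\le2\mu_a(U).
\end{equation}
If $c,\hc\notin U$, then $|f_aU|=a|U|$ and $\mu_a(f_aU)=j_a|_U\cdot\mu_a(U)$. By induction, for $a\le b$, $x\in I_a$ and $z\in I_b$,
\begin{equation}\label{eq:lip}
|f_b^k(z)-f_a^k(x)|\le b^k\big(|z-x|+3(b-a)\big).
\end{equation}

If $a\in\NN$, invariant probabilities give no mass to $c$ or $\hc$. Also, by continuity, for each $m\ge1$ there is $\ve_m>0$ such that
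\begin{equation}\label{eq:sparse}
f_a^iB\cap B=\varnothing\quad\text{for }1\le i<m\text{ and }B=B(c,\ve_m)\text{ or }B(\hc,\ve_m).
\end{equation}

The measure estimate in the next lemma is a variant of \cite[Lemma~4.5]{GG}.

\begin{lem}\label{lem:grow}
Every nondegenerate interval $U\subset I_a$ satisfies $\mu_a(U)\ge2^{-10}|U|^6$. If $a>\sqrt2$, there is $C=C(a)$ such that for every $n\ge6\log_2(1/|U|)+C$, some subinterval of $U$ is mapped by $f_a^n$ monotonically onto $I_a$.
\end{lem}

\begin{proof}
We may take $U$ closed. Put $V_0=U$, and let $V_{k+1}$ be the image of the longer of the at most two pieces into which $c$ cuts $V_k$. Stop at the first time $m$ when $V_m$ contains $[c_2,c]$ or $[c,c_1]$. After a cut, the next interval contains $c_1$ and the one after it contains $c_2$. So before time $m$ there is at most one cut in any three consecutive steps. Thus $2\ge|V_{3l}|\ge(a^3/2)^l|U|\ge2^{l/2}|U|$ for $3l\le m$, which gives $m\le6\log_2(2/|U|)+2$. Both $[c_2,c]$ and $[c,c_1]$ have measure at least $\frac14$, so $\mu_a(U)\ge2^{-m-2}\ge2^{-10}|U|^6$.

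If $a>\sqrt2$, both $[c,c_1]$ and $f_a[c_2,c]=[c_3,c_1]$ are neighborhoods of $q$. They therefore contain $g^k(I_a)$ for all large $k$, where $g$ is the inverse of $f_a|_{[c,c_1]}$. The second assertion follows.
\end{proof}

Let $F_a(x):=\mu_a((-\infty,x])$. Conformality says that $F_a(\hc)=2\HH(a)$ and that on $I_a$,
\begin{equation}\label{eq:model}
F_a\circ f_a=T(\HH(a),F_a),\qquad T(H,y):=\begin{cases}1-2|y-H|,&y\le2H,\\1-y,&y\ge2H.\end{cases}
\end{equation}
This is the recurrence of \cite[\S2.1]{GG}, written as a conjugacy.

\subsection{Continuation of itineraries}\label{sse:cont}
For the rest of this section, $a<b$, $\delta:=b-a$ and $\Delta:=\HH(b)-\HH(a)$. An {\bf itinerary} of $x\in I_a$ is any $\omega\in\{\pm1\}^{\{0,1,\dots\}}$ with $\omega_kf_a^k(x)\le0$ for all $k$. It determines $x$, since
\[
x=\pi_a(\omega):=-\sum_{k\ge0}\omega_0\cdots\omega_k\,a^{-k-1}.
\]
For every sign sequence $\omega$ we have $\pi_a(\sigma\omega)=1+a\omega_0\pi_a(\omega)$, where $\sigma$ is the shift.

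Suppose that $x_k\in I_a$ and $z_k\in I_b$ satisfy $\omega_kx_k\le0$ and $\omega_kz_k\le0$, and that $x_{k+1}=f_a(x_k)$ and $z_{k+1}=f_b(z_k)$. Put $d_k:=F_b(z_k)-F_a(x_k)$. The segment from $(\HH(a),F_a(x_k))$ to $(\HH(b),F_b(z_k))$ lies in the half-plane $\omega_k(y-H)\le0$. Let $\tau_k$ be the proportion of it in $\{y\le2H\}$. Integrating $\mathrm dT$ along the segment gives $d_{k+1}=\omega_k\big(2\tau_k(d_k-\Delta)+(1-\tau_k)d_k\big)$, that is,
\begin{equation}\label{eq:convex}
d_k=(1-p_k)\cdot2\Delta+p_k\,\omega_kd_{k+1},\qquad p_k:=\frac1{1+\tau_k}\in[\tfrac12,1].
\end{equation}
If $x_k\le\hc(a)$ and $z_k\le\hc(b)$, this holds with $p_k=\frac12$. If $x_k\ge\hc(a)$ and $z_k\ge\hc(b)$, it holds with $p_k=1$.

\begin{prop}\label{prop:cont}
Let $\omega$ be an itinerary of $x\in I_a$ under $f_a$, and let $z=\pi_b(\omega)$. Then $z\in I_b$, $\omega$ is an itinerary of $z$ under $f_b$, and
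\[
|z-x|\le3\delta,\qquad|F_b(z)-F_a(x)|\le2\Delta.
\]
If $x=c_2(a)$, then
\[
\delta/6\le z-c_2(b)\le4\delta\qquad\text{and}\qquad\Delta\le F_b(z)\le2\Delta.
\]
\end{prop}

The assertions about $z$ itself are a form of the classical monotonicity and transversality of the tent family \cite{MT,CKY,BM96}. We include their short proof.

\begin{proof}
Put $x_k=\pi_a(\sigma^k\omega)$, $z_k=\pi_b(\sigma^k\omega)$, $u_k=z_k-x_k$ and $s=a+b-1$. Then
\[
bu_k=\omega_ku_{k+1}-\delta x_k.
\]
The function $t\mapsto bt+|1-at|$ is convex, so $b|x_k|+|x_{k+1}|\le s$. Iterating and summing in pairs, we get $|u_k|\le s\delta/(b^2-1)\le s\delta\le3\delta$.

Suppose $x_0=1-\rho$ with $\rho\le1/50$. Then $\omega_0=-1$, $\omega_1=1$, $x_1\le1-a+2\rho$ and $|x_2|\le a-1+4\rho$. Hence
\begin{equation}\label{eq:trans}
\frac{u_1+\delta x_0}\delta=-\frac{bu_0}\delta\ge x_0-\frac{x_1}b-\frac{s+|x_2|}{b^2}\ge\frac{(s-1)(b-1)}{b^2}-7\rho\ge\frac16-7\rho>0,
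\end{equation}
where we used $(s-1)(b-1)/b^2\ge(\sqrt2-1)^2>\frac16$. The same argument applies at every index. So if $\delta\le1/150$, then $z_k\le1$ for all $k$: either $x_k\ge49/50$ and $u_k<0$, or $z_k\le x_k+3\delta\le1$. It follows that $\omega_kz_k=(z_{k+1}-1)/b\le0$, so $(z_k)$ is an $f_b$-orbit with signs $\omega$. Applying this to a preimage of $x$ in $[0,1]$ shows that $z\in f_b[0,1]=I_b$. For larger $\delta$, subdivide $[a,b]$. Taking $x_0=1$ in \eqref{eq:trans} gives the bounds on $z-c_2(b)$ when $x=c_2(a)$.

The differences $x_k-q(a)$ and $z_k-q(b)$ have the same sign, since that sign is determined by the position of the first symbol $+1$ in $\sigma^k\omega$. Therefore $p_k=\frac12$ whenever $x_k\le q(a)$, and this happens at least every second step. By \eqref{eq:convex}, $|d_k|-2\Delta\le p_k(|d_{k+1}|-2\Delta)$. As $(d_k)$ is bounded, $|d_k|\le2\Delta$ for all $k$.

If $x=c_2(a)$, then $p_0=p_1=\frac12$ and $\omega_0=1$. Thus $d_1=\Delta\pm d_2/2\in[0,2\Delta]$, and $F_b(z)=d_0=\Delta+d_1/2\in[\Delta,2\Delta]$.
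\end{proof}

In particular, for all $a<b$,
\begin{equation}\label{eq:incr}
\tfrac12F_b\big(c_2(b)+\delta/6\big)\le\HH(b)-\HH(a)\le F_b\big(c_2(b)+4\delta\big).
\end{equation}
We also get $F_b(x-3\delta)-2\Delta\le F_a(x)\le F_b(x+3\delta)+2\Delta$ for all $x$. Hence $F_a$ depends continuously on $a$ in the uniform norm, as was shown differently in \cite[Corollary~3.7]{GG}.

\subsection{Applying to critical orbits}\label{sse:crit}
The second assertion below is essentially \cite[Lemma~2.1]{GG}.

\begin{lem}\label{lem:lap}
Let $n\ge4$, and suppose that $c_k(a)c_k(b)\ge0$ for $k<n$.
\begin{enumerate}
\item We have $\delta\le48b^{-n}$ and $|c_n(b)-c_n(a)|\ge(b^n/24-3)\delta$.
\item If also $(c_k(a)-\hc(a))(c_k(b)-\hc(b))\ge0$ for $k<n$, then
\[
|F_b(c_n(b))-F_a(c_n(a))|=A\,2^N\Delta.
\]
Here $N$ counts the $k\in[2,n)$ with $c_k(a)\le\hc(a)$ and $c_k(b)\le\hc(b)$. The number $A\in(1,2)$ depends only on the positions of the points $c_k$, $k<n$, relative to $c$ and $\hc$.
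\end{enumerate}
\end{lem}

\begin{proof}
Choose an itinerary $\omega$ of $c_2(a)$ whose first $n-2$ symbols are also valid for $c_2(b)$, and let $z=\pi_b(\omega)$. Then
\[
2\ge|f_b^{n-2}(z)-c_n(b)|=b^{n-2}(z-c_2(b))\ge b^n\delta/24,\qquad|f_b^{n-2}(z)-c_n(a)|\le3\delta.
\]
This gives (1). For (2), apply \eqref{eq:convex} with $x_k=c_k(a)$ and $z_k=c_k(b)$. Each $p_k$ is $\frac12$ or $1$, and $p_2=p_3=\frac12$. So $0=d_2=A\Delta\pm2^{-N}d_n$, where $A=1+\frac12\pm\frac14\pm\cdots$ is a sum of $N$ terms.
\end{proof}

\section{Pointwise H\"older exponents}\label{se:point}

This section proves Theorem~\ref{thm:point}. Fix $a$, let $b$ be close to $a$ on either side, and put $\delta=|b-a|$ and $b'=\max(a,b)$.

\subsection{Parameters in $\NN$}
Let $n=\lfloor\log_a(1/\delta)\rfloor$, so that $(b'/a)^n\to1$ as $b\to a$. By \eqref{eq:incr}, it suffices to prove that
\begin{equation}\label{eq:goal}
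\log_2\mu_{b'}(U)=-\Gamma_n(a)+o(n)\quad\text{for }U=[c_2(b'),c_2(b')+t\delta],\ t\in\{\tfrac16,4\}.
\end{equation}
Fix $m$ and put $U_k=f_{b'}^kU$. By \eqref{eq:lip}, every point of $U_k$ is within $7(b')^k\delta$ of $c_{k+2}(a)$. Choose $n_0$, depending only on $a$ and $m$, so that this bound is less than $\ve_m/2$ for $k\le N:=n-n_0$.

Call $k<N$ bad if $c_{k+2}(a)$ is within $\ve_m$ of $c$ or $\hc(a)$. By \eqref{eq:sparse}, there are at most $2(n/m+1)$ bad times. At any other time, $U_k$ avoids $c$ and $\hc(b')$, and $j_{b'}=j_a(c_{k+2}(a))$ on $U_k$. Using \eqref{eq:step} at the bad times, we obtain
\[
\log_2\frac{\mu_{b'}(U_N)}{\mu_{b'}(U)}=\Gamma_n(a)+O(n/m)+O_m(1),\qquad|U_N|\ge2^{-2(n/m+1)}a^Nt\delta.
\]
Since $a^N\delta\ge a^{-n_0-1}$, Lemma~\ref{lem:grow} gives $\log_2\mu_{b'}(U_N)=O(n/m)+O_m(1)$. The constants in $O(n/m)$ are absolute and $m$ is arbitrary, so \eqref{eq:goal} follows.

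\subsection{Parameters in $\PP\cup\EE$}
Now the critical orbit is finite. Note that $\PP\cap\EE=\varnothing$, since otherwise one cycle would contain both preimages of $c_3$. Choose $\ve>0$ so that all nonzero distances from a point $c_k(a)$ to $c$ or to $\hc(a)$ exceed $2\ve$. For $\delta<\ve/2$, let $n$ be the first time with $|c_n(b)-c_n(a)|>\ve$. The hypotheses of Lemma~\ref{lem:lap} hold before that time, so $n$ is finite, and $n\to\infty$ as $b\to a$.

By Lemma~\ref{lem:lap}(1) and \eqref{eq:lip}, $\delta\asymp(b')^{-n}$, and hence $\delta\asymp a^{-n}$. By Lemma~\ref{lem:grow} and the uniform convergence $F_b\to F_a$, we have $|F_b(c_n(b))-F_a(c_n(a))|\asymp1$. Thus Lemma~\ref{lem:lap}(2) gives
\begin{equation}\label{eq:finite}
|\HH(b)-\HH(a)|\asymp2^{-N},\qquad|b-a|\asymp a^{-n}.
\end{equation}
If $a\in\PP$, then $N=\Gamma_{n-1}(a)$. This completes the proof of the first assertion.

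If $a\in\EE$, then $c_k(a)=\hc(a)$ exactly for $k=2+ip$ with $i\ge1$. So
\[
N=\Gamma_{n-1}(a)+\#\{i\ge1:2+ip<n,\ c_{2+ip}(b)\le\hc(b)\}.
\]
Let $\omega$ be the itinerary of $c_2(a)$. The sequence $\sigma^p\omega$ is $p$-periodic and differs from $\omega$ only in the first symbol. Hence $\pi_b(\sigma^p\omega)=-\pi_b(\omega)$ is the fixed point of the affine branch of $f_b^p$ at $\hc(b)$. The slope $\lambda=\pm b^p$ of this branch has the sign of $(f_a^p)'(\hc)$. Since $c_{2+ip}(b)=f_b^{ip}(\hc(b))$, we get for $2+ip<n$ that
\[
c_{2+ip}(b)-\hc(b)=(\lambda^i-1)\zeta(b),\qquad\zeta(b):=\pi_b(\omega)-c_2(b).
\]
The function $\zeta$ is smooth and vanishes at $a$, and $\zeta'(a)\ge\frac16$ by Proposition~\ref{prop:cont}. So $\zeta(b)$ has the sign of $b-a$. If $\lambda>1$, all $i$ are counted when $b<a$ and none when $b>a$. If $\lambda<-1$, every second $i$ is counted. In each case $N=n(\gamma(a)+\theta^\pm/p)+O(1)$, and \eqref{eq:finite} gives the second assertion. \qed

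\section{Finite nonzero derivatives}\label{se:deriv}

This section proves Theorem~\ref{thm:deriv}. In \S\ref{sse:long} we find scales near $a$ at which the critical orbit is not folded. In \S\ref{sse:interior} we use them to compare $\HH$ with $F_a$. The end points are treated in \S\ref{sse:end}.

\subsection{Unfolded scales}\label{sse:long}

\begin{lem}\label{lem:long}
Fix $a\in(\sqrt2,2)$ and a sign $\pm$. There are $\ve>0$ and infinitely many $n$ such that $c_k(b)\notin\{c,\hc(b)\}$ for all $1\le k<n$ and all $b\in L_n:=a\pm[\ve a^{-n},2\ve a^{-n}]$.
\end{lem}

\begin{proof}
Let $\rho_k$ be the distance from $c_k(a)$ to $\{c,\hc(a)\}$. The upper density of $\{k:0<\rho_k\le14\ve\}$ tends to $0$ with $\ve$. This follows from \eqref{eq:sparse} if $a\in\NN$, and from finiteness of the critical orbit otherwise. Define
\[
w_{k,n}:=\begin{cases}\rho_ka^{n-k}/\ve&\text{if this is at most }14,\\0&\text{otherwise,}\end{cases}\qquad W_n:=\sum_{1\le k<n}w_{k,n}.
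\]
For fixed $k$, the sum $\sum_{n>k}w_{k,n}$ is at most $14a/(a-1)\le48$, and it vanishes unless $0<\rho_k\le14\ve$. Averaging over $n$, we can therefore fix $\ve<\hc(a)/100$ such that $W_n<1/90$ for infinitely many $n$. We show that every sufficiently large such $n$ works.

Fix $k_0\ge4$ with $7a^{-k_0}\le1/120$. Let $b\in L_n$, $\delta=|b-a|$ and $s_k=|c_k(b)-c_k(a)|$. For large $n$, \eqref{eq:lip} gives
\[
s_k+\delta\le7a^k\delta\le14\ve a^{k-n}\qquad(k\le n).
\]
If $c_k(a)c_k(b)\ge0$, then $s_{k+1}\ge as_k-\delta$. Otherwise $\rho_k=|c_k(a)|\le s_k$ and $s_{k+1}\ge a(s_k-2\rho_k)-\delta$. In both cases,
\[
\frac{s_{k+1}}{a^{k+1}\delta}\ge\frac{s_k}{a^k\delta}-2w_{k,n}-a^{-k-1}.
\]
For large $n$, Lemma~\ref{lem:lap}(1) applies at time $k_0$ and gives $s_{k_0}/(a^{k_0}\delta)\ge\frac1{24}-3a^{-k_0}$. Summing, we get
\[
\frac{s_k-\delta}{a^k\delta}\ge\frac1{24}-7a^{-k_0}-2W_n>\frac1{90}\qquad(k_0\le k<n).
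\]
If $c_k(b)\in\{c,\hc(b)\}$ for such a $k$, then $s_k-\delta\le\rho_k\le s_k+\delta$. This forces $w_{k,n}>1/90$, a contradiction. Finally, only finitely many $b$ satisfy $c_k(b)\in\{c,\hc(b)\}$ for some $1\le k<k_0$, and $L_n$ avoids them for large $n$.
\end{proof}

\subsection{Interior parameters}\label{sse:interior}
Suppose that $\HH$ has a one-sided derivative $\lambda\in(0,\infty)$ at $a\in(\sqrt2,2)$. Take the intervals $L_n$ of Lemma~\ref{lem:long} on that side. By Lemma~\ref{lem:lap} and \eqref{eq:lip}, there are numbers $K_n$ such that for large $n$ and all $b,b'\in L_n$,
\[
|c_n(b)-c_n(b')|\asymp a^n|b-b'|,\qquad|F_b(c_n(b))-F_{b'}(c_n(b'))|=K_n|\HH(b)-\HH(b')|.
\]
Along a subsequence, the intervals $c_n(L_n)$ contain a fixed nondegenerate interval $V\subset I_a$. Given $x<x'$ in $V$, choose $b_n,b_n'\in L_n$ with $c_n(b_n)=x$ and $c_n(b_n')=x'$. Then
\[
\mu_a([x,x'])+o(1)=K_n\big(\lambda|b_n-b_n'|+o(a^{-n})\big)\asymp K_na^{-n}|x-x'|
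\]
for large $n$, with constants independent of $x,x'$. So the ratios $\mu_a(U)/|U|$ over subintervals $U\subset V$ are all comparable. In particular, they are bounded away from $0$.

On the other hand, $c<q<\hc$ gives $\mu_a(B(q,a\rho))=2\mu_a(B(q,\rho))$ for small $\rho$. As $a<2$, this implies $\mu_a(B(q,\rho))=o(\rho)$. By Lemma~\ref{lem:grow}, the interior of $V$ contains a point $x$ with $f_a^k(x)=q$ for some $k$. Then $\mu_a(B(x,\rho))\le\mu_a(B(q,a^k\rho))=o(\rho)$, a contradiction.

\subsection{End points}\label{sse:end}
Write $H=\HH(b)$. As $b\to2$, let $n\ge3$ be the first index with $c_n(b)>0$. By direct iteration and \eqref{eq:model},
\[
c_n(b)+\frac1{b-1}=\frac{b^{n-1}(2-b)}{b-1},\qquad F_b(c_n(b))=(2^{n-2}-1)(1-2H).
\]
The first identity gives $b^n(2-b)\asymp1$, so $(b/2)^n\to1$ and $1+c_n(b)\sim2^{n-1}(2-b)$. Since $F_b$ converges uniformly to $F_2$, and $F_2(x)=(1+x)/2$ on $I_2$, we get $1-2H\sim2-b$. Hence $\HH'(2)=\frac12$.

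As $b\to\sqrt2$, put $s:=q(b)-c_3(b)=b(b^2-2)/(1+b)$, and note that $\hc(b)-q(b)=s/b$. Let $i$ be the first index with $c_{3+2i}(b)<0$. From $c_3$ until that time, the orbit alternates between $[c,\hc]$ and $[\hc,1]$. Therefore
\[
q(b)-c_{3+2i}(b)=b^{2i}s,\qquad2H-F_b(c_{3+2i}(b))=2^i(4H-1).
\]
As before, $(b^2/2)^i\to1$. The measure giving mass $\frac12$ uniformly to each of $[c_2,\hc]$ and $[\hc,1]$ is conformal for $f_{\sqrt2}$, so it equals $\mu_{\sqrt2}$. Thus $F_{\sqrt2}$ has slope $1/(4\sqrt2-4)$ on $[c_2,\hc]$. Uniform convergence now gives $4H-1\sim s/(4\sqrt2-4)\sim b-\sqrt2$. Hence $\HH'(\sqrt2)=\frac14$. \qed

\section{Multifractal spectrum}\label{se:spec}

This section proves Theorem~\ref{thm:spec}. The upper bounds and the third assertion are obtained in \S\ref{sse:upper}. We build horseshoes in \S\ref{sse:branch} and transfer them to parameter space in \S\ref{sse:lower}.

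\subsection{Upper bounds and typical parameters}\label{sse:upper}
A {\bf limit measure} of $a$ is a weak limit $\nu$ of $\frac1{n_i}\sum_{k=1}^{n_i}\delta_{c_k(a)}$ with $n_i\to\infty$. It is invariant. If $a\in\NN$, then $\nu(\{c,\hc\})=0$, so $\Gamma_{n_i}(a)/n_i\to\int\chi_a\dif\nu$.

The idea of controlling parameters through the entropy of limit measures is due to Faller and Pfister \cite{FP09}, who used a theorem of Bowen \cite{Bo73} to treat Lebesgue measure. We need a version for arbitrary measures, and we prove it by a standard coding argument.

\begin{lem}\label{lem:entropy}
Let $\mm$ be a finite Borel measure concentrated on $\NN$. For $\mm$-almost every $a$, every limit measure $\nu$ of $a$, attained along $(n_i)$, satisfies
\[
\limsup_{i\to\infty}-\frac1{n_i}\log\mm\big(B(a,48a^{-n_i})\big)\le h_\nu(f_a).
\]
\end{lem}

\begin{proof}
Let $v_n(a)$ be the word of signs of $c_1(a),\dots,c_n(a)$. For a word $v$ of length $n$, put $\mm[v]:=\mm\{b:v_n(b)=v\}$. By Lemma~\ref{lem:lap}(1), the closed ball $B(a,48a^{-n})$ has measure at least $\mm[v_n(a)]$.

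Consider the countably many Markov measures $Q$ on sign sequences that have finite order $\ell$, uniform initial distribution and positive rational transition probabilities. For each of them,
\[
\mm\{a:\mm[v_n(a)]<n^{-2}Q[v_n(a)]\}\le n^{-2}.
\]
By the Borel--Cantelli lemma, almost every $a$ satisfies $\mm[v_n(a)]\ge n^{-2}Q[v_n(a)]$ for every $Q$ and all large $n$.

The preimages of $c$ are $\nu$-null. So the frequency of any word in $v_{n_i}(a)$ tends to the $\nu$-measure of the corresponding cylinder of the partition $\mathcal Z=\{[c_2,c),[c,c_1]\}$. Therefore
\[
-\frac1{n_i}\log Q[v_{n_i}(a)]\to-\sum_{|v|=\ell+1}\nu[v]\log Q(v_{\ell+1}\mid v_1\dots v_\ell).
\]
The infimum of the right side over $Q$ of order $\ell$ is the conditional entropy of a symbol given the $\ell$ preceding ones. As $\ell\to\infty$, this tends to $h_\nu(f_a,\mathcal Z)\le h_\nu(f_a)$.
\end{proof}

\begin{proof}[Proof of the third assertion]
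The measure $\mm=\mathrm d\HH$ is atomless, so it is concentrated on $\NN$. By Theorem~\ref{thm:point}, $\mm(B(a,48a^{-n}))=2^{-\Gamma_n(a)+o(n)}$ for $a\in\NN$. Lemma~\ref{lem:entropy} shows that for almost every $a$, every limit measure satisfies $\int\log j_a\dif\nu\le h_\nu(f_a)$. By \eqref{eq:var}, $\nu=\mu_a$. The values of $\gamma(a)$ and $\beta(a)$ follow.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $E\subset J\cap\NN$ be a Borel set with $\dim_HE>s>0$. By Frostman's lemma, $E$ carries a probability $\mm$ with $\mm(B(a,\rho))\le C\rho^s$. By Lemma~\ref{lem:entropy}, there is $a\in E$ all of whose limit measures satisfy $h_\nu(f_a)\ge s\log a$.

For the first assertion, let $E$ be the set of $a\in J\cap\NN$ with $\underline\beta(a)=\alpha$ or $\overline\beta(a)=\alpha$, minus the countably many $a$ for which $\alpha$ is an end point of $R_a$. By Theorem~\ref{thm:point}, $E$ is Borel, and the parameter $a$ above has a limit measure with $\int\log j_a\dif\nu=\alpha\log a$. Hence $\alpha\in R_a$ and $D_a(\alpha)\ge s$.

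For the second assertion, note that $\underline\beta(a)>1$ implies $\HH'(a)=0$. So we may take $E=\{a\in J\cap\NN:\underline\beta(a)\le1\}$. We obtain $a$ and $\nu$ with $h_\nu(f_a)\ge s\log a$ and $\int\log j_a\dif\nu\le\log a$. The measure of maximal entropy $\nu_a$ has entropy $\log a$, so $\int\log j_a\dif\nu_a\ge\log a$ by \eqref{eq:var}. A convex combination of $\nu$ and $\nu_a$ shows that $D_a(1)\ge s$.
\end{proof}

\subsection{Full branches}\label{sse:branch}
Fix $a\in\NN$. A {\bf full branch} of order $N$ is a closed interval $Z$ that $f_a^N$ maps monotonically onto $I_a$. Its {\bf means} are the numbers $\frac1N\sum_{k<N}\chi_a(f_a^kx)$, $x\in Z$. The next lemma is a horseshoe approximation of a familiar kind, in the form we need.

\begin{lem}\label{lem:branch}
Let $\nu$ be an invariant probability, $g=\int\chi_a\dif\nu$ and $h=h_\nu(f_a)$. For every $\eta>0$ and all large $N$, there are at least $e^{N(h-\eta)}$ full branches of order $N$ whose means are all within $\eta$ of $g$.
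\end{lem}

\begin{proof}
The set of pairs $(g,h)$ with this property is closed. It is also convex, because $Z\cap f_a^{-N}Z'$ is a full branch of order $N+N'$ when $Z,Z'$ have orders $N,N'$. By ergodic decomposition, we may therefore assume that $\nu$ is ergodic.

Fix $m$ and put $n=\lfloor N/(1+7/m)\rfloor$. The partition $\mathcal Z$ is generating. By the Birkhoff and Shannon--McMillan--Breiman theorems, for large $N$ there is a set $Y$ with $\nu(Y)>\frac12$ such that each point of $Y$ has $n$-step average of $\chi_a$ within $1/m$ of $g$, and lies in an $n$-cylinder of measure at most $e^{-n(h-1/m)}$.

Divide $I_a$ into cells with lengths between $\ve_ma^{-n}/2$ and $\ve_ma^{-n}$. For a cell $U$, \eqref{eq:sparse} shows that each of $c,\hc$ lies in $f_a^kU$ for at most $n/m+1$ values of $k<n$. This has two consequences. First, the $n$-step sum of $\chi_a$ varies by at most $n/m+1$ on $U$. Second, $f_a^n$ has at most $2^{n/m+1}$ intervals of monotonicity in $U$. Up to a $\nu$-null set, each of these lies in a single $n$-cylinder. So at least $2^{-n/m-2}e^{n(h-1/m)}$ cells meet $Y$.

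In each such cell, the longest interval of monotonicity has an $f_a^n$-image of length at least $\ve_m2^{-n/m-2}$. As $N-n\ge7n/m$, Lemma~\ref{lem:grow} provides a full branch of order $N$ inside the cell when $N$ is large. Its means are $g+O(1/m)$. Taking $m$ large completes the proof.
\end{proof}

\subsection{Lower bounds}\label{sse:lower}
Fix $a\in J\cap\NN$ and $\alpha\in R_a$, and put $g(b):=\alpha\log b/\log2$. Let $\nu$ be an invariant probability with $\int\chi_a\dif\nu=g(a)$ and $h:=h_\nu(f_a)>0$. We will prove that
\begin{equation}\label{eq:lower}
\dim_H\{b\in J\cap\NN:\gamma(b)=g(b)\}\ge h/\log a.
\end{equation}
By Theorem~\ref{thm:point}, this gives the lower bound in the first assertion. It also gives the lower bound in the second: $\beta(b)<1$ implies $\HH'(b)=+\infty$, and $D_a(\alpha)\to D_a(1)$ as $\alpha\to1^-$ by concavity.

\smallskip\noindent{\bf Step 1: a persistent horseshoe.}
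Fix $0<\eta<h$. Since $\alpha\in R_a$, mixing $\nu$ with a small multiple of either periodic measure from the introduction moves $\int\chi_a\dif\nu$ strictly to either side of $g(a)$. So by Lemma~\ref{lem:branch} there are $\kappa>0$, a large $N$, and families $\WW^-$ and $\WW^+$, each consisting of $M\ge e^{N(h-\eta)}$ full branches of order $N$, whose means are less than $g(a)-\kappa$ and greater than $g(a)+\kappa$ respectively. We may also require that none of these branches contain any of $c_1,\dots,c_{N+2}$, since this discards at most $2(N+2)$ branches.

Identify each branch with its sign word of length $N$. Let $X$ be the compact shift-invariant set of all tails of infinite concatenations of words from $\WW^-\cup\WW^+$. Each $\omega\in X$ is an itinerary of $\pi_a(\omega)\in I_a$, and $f_a^i(\pi_a(\omega))$ lies in one of our branches for some $1\le i\le N$. Hence the compact set $\pi_a(X)$ avoids $c$, $c_1$, $c_2$ and $\hc$.

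By continuity there are $\rho>0$ and a compact interval $J_0\subset J$, with $a$ in its interior, such that the following holds for all $b\in J_0$ and $\omega\in X$. The point $\pi_b(\omega)$ lies in $I_b$, at distance at least $\rho$ from $c$ and from $\hc(b)$, and on the same side of each as for $b=a$. Thus $f_b\circ\pi_b=\pi_b\circ\sigma$ on $X$. Moreover, $\chi:=\chi_b\circ\pi_b$ is continuous on $X$ and independent of $b$, so it depends only on the first $\ell$ symbols for some $\ell$. Shrink $J_0$ so that $|g(b)-g(a)|<\kappa$ on $J_0$ and $\bar b:=\max J_0\le a+\eta$.

\smallskip\noindent{\bf Step 2: landing on the horseshoe.}
We use the intermediate value argument of \cite[Corollary~4.9]{GG}. Both $\PP$ and the set of parameters whose critical orbit lands on $q$ are dense \cite[Lemmas~5.5 and 7.3]{CKY}. So there are $b',b''\in J_0$ and $n_0$ with $c_{n_0}(b')=c$ and $c_{n_0}(b'')=q(b'')$.

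Given $\omega\in X$, consider $c_n(b)-\pi_b(\omega)$ for $n=n_0+1$ and $n=n_0+2$. At $b'$, it is nonnegative for the first value and nonpositive for the second. At $b''$, it is the same for both. Hence
\begin{equation}\label{eq:land}
c_n(b)=\pi_b(\omega)\quad\text{for some }b\in J_0\text{ and some }n\in\{n_0+1,n_0+2\}.
\end{equation}
Every such $b$ belongs to $\NN$, since its critical orbit eventually avoids $c$ and $\hc(b)$.

\smallskip\noindent{\bf Step 3: adjusting the frequency.}
The required frequency $g(b)$ depends on the parameter being constructed, so we choose the words by feedback. Number each of $\WW^\pm$ from $1$ to $M$, and fix $\xi\in\Xi:=\{1,\dots,M\}^{\{1,2,\dots\}}$. Suppose that $w_1,\dots,w_i$ have been chosen, where $i\ge0$, and consider all concatenations $\omega$ beginning with $w_1\dots w_i$. Let $b_i$ be the least parameter satisfying \eqref{eq:land} for one of them; it exists by compactness. Let $S_i$ be the least value of $\sum_{k<iN}\chi(\sigma^k\omega)$ among them. Take $w_{i+1}$ to be word number $\xi_{i+1}$ of $\WW^+$ if $S_i\le iNg(b_i)$, and of $\WW^-$ otherwise.

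The sequence $b_i$ is nondecreasing. By compactness, its limit $b=b(\xi)$ satisfies \eqref{eq:land} for $\omega=w_1w_2\dots$ and some $n=n(\xi)$. Put
\[
E_i:=\sum_{k<iN}\chi(\sigma^k\omega)-iNg(b).
\]
Then $|E_{i+1}-E_i|\le N$. A word from $\WW^+$ increases $E_i$ and a word from $\WW^-$ decreases it. Furthermore,
\[
\big|E_i-(S_i-iNg(b_i))\big|\le\ell+iN|g(b_i)-g(b)|=o(i).
\]
So for any $\ve>0$ and all large $i$, if $|E_i|>\ve i$, the next step is towards zero. This gives $|E_{i+1}|\le\max(|E_i|,\ve i+N)$. Therefore $E_i=o(i)$, that is, $\gamma(b)=g(b)$.

\smallskip\noindent{\bf Step 4: dimension.}
Suppose that $\xi$ and $\xi'$ first differ at index $i$, and that $n(\xi)=n(\xi')=n$. Their $i$-th words are distinct members of the same family, so the two concatenations differ at some position $k<iN$. Hence $c_{n+k}(b(\xi))$ and $c_{n+k}(b(\xi'))$ lie on opposite sides of $c$, each at distance at least $\rho$ from it. By \eqref{eq:lip},
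\[
|b(\xi)-b(\xi')|\ge\tfrac23\rho\,\bar b^{-n_0-2}\cdot\bar b^{-iN}.
\]
Give $\Xi$ the metric $\bar b^{-iN}$, where $i$ is the first index of disagreement. Its Hausdorff dimension is $\log M/(N\log\bar b)$. One of the two sets on which $n(\xi)$ is constant has this same dimension, and on it $\xi\mapsto b(\xi)$ has a Lipschitz inverse. So the left side of \eqref{eq:lower} is at least $(h-\eta)/\log(a+\eta)$. Letting $\eta\to0$ proves \eqref{eq:lower} and completes the proof of Theorem~\ref{thm:spec}. \qed

\end{document}
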